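\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Algebraic tails of polymer stretching survive\\ the feedback to the flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Passive polymers in a chaotic flow have an algebraic distribution of lengths. Their feedback to the flow is expected to cut it off where the elastic stress reaches the viscous stress. We prove that there is no such cutoff in planar creeping flows of an Oldroyd-B fluid with a mean strain and a random or periodic volume force. The passive exponent $\alpha$ must exceed two, for random forces in a uniform sense. For small coupling $s$ the solution is then smooth for all times, and its velocity gradient stays within $O(s)$ of the Newtonian one although the stress grows without bound. The probability of a length larger than $R$ lies between $R^{-\alpha-O(s)}$ and $R^{-\alpha+O(s)}$ for arbitrarily large $R$.
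\end{abstract}

\noindent\emph{Keywords:} polymers, chaotic advection, coil-stretch transition, Oldroyd-B model

\section{Introduction}

Small amounts of long polymers can change a flow completely, as drag reduction \cite{lumley} and elastic turbulence \cite{groisman} show. Both effects start from the stretching of molecules by velocity gradients. This process is well understood as long as the molecules do not act back on the flow. Below the coil-stretch transition their lengths then have an algebraic tail \cite{bfl00,chertkov}, of the kind familiar from random linear recursions \cite{kesten}. Eckhardt, Kronj\"ager and Schumacher \cite{eks} found this tail in simulations of shear turbulence with passive polymers, and observed that the feedback limits the mean length above the transition. Later work confirmed the passive law in other flows \cite{bcm,cmv,ppv}.

Less is known about the tail when the polymers do act on the flow. At any concentration an algebraic tail contains lengths at which the elastic stress exceeds the viscous one. Balkovsky, Fouxon and Lebedev \cite{bfl00,bfl01} argue that the distribution falls off much faster beyond this point, so that all its moments are finite. Later derivations of the power law also stop there \cite{fp}. A reason for doubt comes from laminar flows. Local solutions and simulations near a stagnation point show that a thin strand can carry an unbounded stress and yet exert little force \cite{rh,renardy,ts}. We know of no result on the tail in a chaotic flow with full coupling. The available global existence theory, such as \cite{cs}, keeps the stress bounded and therefore excludes a tail.

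In this paper we derive the algebraic law from the coupled equations, for a class of uniformly chaotic flows and without any closure. The tail extends to infinite length, and the feedback changes its exponent by at most a multiple of the concentration. The predicted cutoff is therefore not a general property of the Oldroyd-B model.

\section{Model and a priori estimates}

We use the Oldroyd-B equations in the plane, without inertia and without stress diffusion,
\begin{align}
-\Delta u+\nabla P&=f+s\mu\,\nabla\!\cdot c\,,\qquad \nabla\!\cdot u=0\,,\label{stokes}\\
D_tc&=(\nabla u)c+c(\nabla u)^T-\mu(c-I)\,,\qquad c(0)=I\,.\label{olb}
\end{align}
Here $c$ is the conformation tensor, $D_t=\partial_t+u\cdot\nabla$ and $(\nabla u)_{ij}=\partial_ju_i$. The relaxation rate is $\mu=1/De$, with $De$ the Deborah number. As in \cite{eks}, the coupling $s\in[0,1]$ is the ratio of polymer to solvent viscosity.

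The geometry is the periodic cell of Kraynik and Reinelt \cite{kr}. Let $A=\operatorname{diag}(1,-1)$, and let $\Gamma_0$ be a lattice of unit area with $e^{T_0A}\Gamma_0=\Gamma_0$ for some $T_0>0$. An example is $\mathbb Z^2$, rotated so that the eigenvectors of the cat map lie along the axes. The velocity is $u=Ax+v$. The fields $v$, $P$, $f$ and $c$ are periodic with respect to $\Gamma_t=e^{tA}\Gamma_0$, and $v$ and $f$ have zero mean. The lattices $\Gamma_t$ form a compact family. We write $\av{\cdot}$ for the average over the cell.

The force is continuous within each period $[nT_0,(n+1)T_0)$, and its restrictions to these periods are independent and identically distributed. This includes time-periodic forces. The average over forces is $\E$. We assume that the Newtonian flow $u^0=Ax+v^0$, which solves \eqref{stokes} for $s=0$, satisfies
\begin{equation}\label{hyp}
|\partial_jv^0_i|\le\delta<\tfrac12\,,\qquad |\partial^Nv^0|\le B^{N+1}N!\,,
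\end{equation}
with nonrandom $\delta$ and $B$. Here $\partial^N$ is any spatial derivative of order $N$. The coupled flow is $u=u^0+sw$, where
\begin{equation}\label{w}
-\Delta w+\nabla\pi=\mu g\,,\qquad \nabla\!\cdot w=0\,,\qquad g=\nabla\!\cdot c\,,
\end{equation}
and $w$ and $\pi$ have zero mean. We put $V=(\nabla w,\pi)$. Constants $C$ may depend on the lattice, on $\mu$ and on the law of the force, but not on $s$, on time or on the realization. The relation $X\approx Y$ means $Y/C\le X\le CY$.

\paragraph{Stretching rates.}
Let $\smin=\frac12-\delta$. We call a flow $u=Ax+v$ of the above type \emph{$\eps$-close} if $|\partial_j(v-v^0)_i|\le\eps\le\smin/2$. Then $|v-v^0|\le C\eps$, and $|v_i|\le H$ for a constant $H$. The slope $\vartheta$ of a material line element obeys
\begin{equation}\label{ric}
\dot\vartheta=\partial_1u_2-2\vartheta\,\partial_1u_1-\vartheta^2\zeta\,,\qquad \zeta=\partial_2u_1\,.
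\end{equation}
In an $\eps$-close flow $\pm\dot\vartheta\le-2\smin$ at $\vartheta=\pm1$, so the interval $[-1,1]$ is invariant. For such slopes the first component of the element grows at the rate $\sigma=\partial_1u_1+\vartheta\zeta\in[\smin,2]$. All trajectories thus separate exponentially.

Let $F$ be the deformation gradient from $t_1$ to $t_2=t_1+b$, and put $J=J(t_1,t_2)=F_{11}$. In the basis $(1,\vartheta)$, $(0,1)$ the matrix $F$ is triangular. Its diagonal entries are $\mathcal J=\exp\int\sigma\,dt$ and $1/\mathcal J$, and the remaining entry is $\mathcal J\int\zeta\mathcal J^{-2}dt=O(\mathcal J)$. The initial slope $0$ gives $\mathcal J=J$. For every initial slope in $[-1,1]$ we therefore have
\begin{equation}\label{equiv}
\mathcal J\approx|F|\approx J\,,\qquad 1\le J\le e^{2b}\,.
\end{equation}
Integration of \eqref{olb} along a trajectory gives
\begin{equation}\label{trace}
\Tr c(t)\approx e^{-\mu t}J(0,t)^2+\mu\int_0^te^{-\mu b}J(t-b,t)^2\,db\,.
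\end{equation}

The next two lemmas are versions of the shadowing and distortion arguments of hyperbolic dynamics \cite{bowen}. A superscript $0$ refers to the Newtonian flow.

\begin{lemma}\label{l.comp}
If $u$ is $\eps$-close on $[t_1,t_2]$, then for all real $y$ and all $q\ge0$
\[
\av{\mathbf 1_{\{\ln J>y\}}}\le Ce^{C\eps b}\av{\mathbf 1_{\{\ln J^0>y-C\eps b\}}}\,,\qquad
\av{J^q}\le Ce^{C(1+q)\eps b}\av{(J^0)^q}\,.
\]
The same holds with $J$ and $J^0$ exchanged. Moreover, $\av{J^0}\le Ce^b$.
\end{lemma}

\begin{proof}
Every trajectory in the plane satisfies
\begin{equation}\label{drift}
|x_1(t_1)-e^{-b}x_1(t_2)|\le H\,,\qquad |x_2(t_2)-e^{-b}x_2(t_1)|\le H\,.
\end{equation}
We label it by $\xi=x_1(t_2)$ and $\eta=x_2(t_1)$. Since $J\ge1$, these are global coordinates, and the area element is $d\xi\,d\eta/J$.

Let $X$ be the difference between a trajectory of $u$ and one of $u^0$. Integrate the equation for $X_1$ backwards and that for $X_2$ forwards. Adding the results gives
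\[
(1-2\delta)\int(|X_1|+|X_2|)\,dt\le|X_1(t_2)|+|X_2(t_1)|+C\eps b\,.
\]
The velocity gradients along the two trajectories differ by at most $C(|X|+\eps)$. By \eqref{ric}, the difference of the two slopes that start from $0$ is driven by this quantity and damped at a rate of at least $2\smin$. Integrating the difference of the rates $\sigma$, we obtain
\begin{equation}\label{dist}
|\ln J-\ln J^0|\le C\bigl(|X_1(t_2)|+|X_2(t_1)|+\eps b\bigr)\,.
\end{equation}
For equal labels the right hand side is $C\eps b$.

Choose $a$ so that the square $Q_a=[-a,a]^2$ contains a cell of every $\Gamma_t$. For nonnegative periodic functions, the integrals over $Q_a$, over $Q_{a+2H}$ and over the cell are comparable. By \eqref{drift}, in either flow the initial points with $|\xi|\le(a+H)e^b$ and $|\eta|\le a$ cover $Q_a$ and lie in $Q_{a+2H}$. Integration over these labels with the weights $1/J$ and $1/J^0$ gives the comparisons. The area of the set of labels gives the last claim.
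\end{proof}

\begin{lemma}\label{l.exp}
There are a convex function $L$, a function $L^+\ge L$ and a number $\lambda=\lim_{q\to\infty}L(q)/q$ such that, for $q\ge0$ and almost surely,
\[
\bigl|\ln\E\av{(J^0)^q}-bL(q)\bigr|\le C(1+q)\,,\qquad
\av{(J^0)^q}\le C^{1+q}e^{bL^+(q)}\,.
\]
Both functions have Lipschitz constant $2$, and they agree for a periodic force. Furthermore $\operatorname{ess\,sup}J^0\approx e^{\lambda b}$ and $L^+(2)\le1+\lambda$.
\end{lemma}

\begin{proof}
Take $t_1<t_2<t_3$, and let $J_1$ and $J_2$ be the values of $J^0$ on the two subintervals. By \eqref{equiv}, $J^0(t_1,t_3)\approx J_1J_2$. Use the labels $\xi=x_1(t_3)$ and $\eta=x_2(t_1)$ in the rectangle
\[
|\xi|\le(a+H)e^{t_3-t_2}\,,\qquad |\eta|\le(a+H)e^{t_2-t_1}\,.
\]
The corresponding positions at time $t_2$ cover $Q_a$ and lie in $Q_{a+2H}$. Hence \eqref{dist} with $\eps=0$ shows that, up to bounded factors, $J_1$ depends only on $\eta$ and $J_2$ only on $\xi$. The average $\av{J_1^{q_1}J_2^{q_2}}$ is comparable to $\int J_1^{q_1-1}J_2^{q_2-1}d\xi\,d\eta$. Up to a factor $C^{1+q_1+q_2}$ it is therefore the product of a function of $q_1$ and a function of $q_2$. Comparing the pairs $(q,q)$ and $(0,0)$ with $(q,0)$ and $(0,q)$, we find that $\av{J^0(t_1,t_3)^q}$ equals $\av{J_1^q}\av{J_2^q}$ up to a factor $C^{1+q}$.

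If the $t_i$ are multiples of $T_0$, the last two averages are independent. The logarithms of the mean and of the essential supremum over forces are then additive in time, up to errors $C(1+q)$. Fekete's lemma yields their growth rates $L(q)$ and $L^+(q)$, with the stated errors. Rounding the times to multiples of $T_0$ changes $J^0$ by a bounded factor.

Convexity follows from H\"older's inequality and the Lipschitz bound from \eqref{equiv}. Dividing the first estimate by $q$ and letting $q\to\infty$ gives $\operatorname{ess\,sup}J^0\approx e^{\lambda b}$. Finally $\av{(J^0)^2}\le\av{J^0}\max J^0\le Ce^{(1+\lambda)b}$.
\end{proof}

Thus $L$ is the generalized Lyapunov exponent of the Newtonian flow, $L^+$ is its value for the most unfavourable force, and $\lambda$ is the largest stretching rate.

\paragraph{Solutions for finite times.}
Let $\ell$ be the material vector field with $D_t\ell=(\nabla u)\ell$ and $\ell(0)=(1,0)$. The following lemma uses standard arguments, cf.\ \cite{cs,kmt,lo}.

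\begin{lemma}\label{l.loc}
Equations \eqref{stokes} and \eqref{olb} have a unique smooth solution on a maximal time interval. This interval is infinite if $\nabla u$ stays bounded. On compact subintervals $c$, $V$ and $\ell$ are real analytic in $x$, uniformly in $t$.
\end{lemma}

\begin{proof}
Let $y_N$ be the largest $C^{1/2}$ norm of the fields $\partial^N(c,\ell)/N!$. By the Schauder estimate for \eqref{w}, the corresponding norms of $\nabla u$ are at most $C(y_N+B_1^N)$ for some constant $B_1$. Local existence and uniqueness follow by the usual iteration for transport equations in H\"older spaces. If $\nabla u$ is bounded on a finite interval, so are $c$ and $\ell$, and then $\dot y_0\le C_T(1+y_0)$ there. For $N\ge1$ the Leibniz rule gives
\[
\dot y_N\le C\sum_{i=0}^N(1+N-i)(y_i+B_1^i)\,y_{N-i}\,.
\]
This inequality is linear in $y_N$. All $y_N$ therefore stay finite, and the solution can be continued.

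On a compact interval $[0,T]$ put $Y=\sum\varrho^Ny_N$ and $\tilde Y=\sum N\varrho^Ny_N$, with sums over $1\le N\le N_0$ and a radius $\varrho(t)\le1/(2B_1)$. While $Y\le1$ we have $\dot Y\le(\dot\varrho/\varrho)\tilde Y+C_T(\tilde Y+\varrho)$, with $C_T$ independent of $N_0$. Choose $\varrho=\varrho_0e^{-C_Tt}$ with $\varrho_0C_TT<1$. Since $Y(0)=0$, it follows that $Y<1$ on $[0,T]$ for every $N_0$.
\end{proof}

\paragraph{Derivatives along the filaments.}
The stress will be unbounded, so no useful estimate of $\nabla w$ can come from its maximum. It is, however, concentrated in filaments along $\ell$. As in the theory of vortex patches \cite{chemin}, we differentiate only in this direction. While $\ell_1>0$ let
\[
\theta=\ell_2/\ell_1\,,\quad e=(1,\theta)\,,\quad n=(0,1)\,,\quad D=e\cdot\nabla\,,\quad \sigma=Du_1\,,\quad \chi=\partial_2\theta\,.
\]
The slope $\theta$ solves \eqref{ric}. Incompressibility gives $\partial_2u=\zeta e-\sigma n$, and hence
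\begin{equation}\label{comm}
[D_t,D]=-\sigma D\,,\qquad [D_t,\partial_2]=\sigma\partial_2-\zeta D\,.
\end{equation}
Write $c=m\,e\otimes e+r(e\otimes n+n\otimes e)+k\,n\otimes n$. Equation \eqref{olb} becomes
\begin{equation}\label{krm}
\begin{aligned}
(D_t+\mu+2\sigma)k&=\mu(1+\theta^2)\,,\\
(D_t+\mu)r&=\zeta k-\mu\theta\,,\\
(D_t+\mu-2\sigma)m&=2\zeta r+\mu\,,
\end{aligned}
\end{equation}
and the polymer force is
\begin{equation}\label{g}
g=(Dm+m\chi+\partial_2r)\,e+(mD\theta+Dr+2r\chi+\partial_2k)\,n\,.
\end{equation}
Only $m$ can become large, and \eqref{g} contains no derivative of $m$ across the filaments.

The field $\ell=\ell_1e$ is divergence free, so $\chi=-D\ln\ell_1$, while $D_t\ln\ell_1=\sigma$. Together with \eqref{comm} and \eqref{krm} this gives
\begin{equation}\label{normal}
\begin{aligned}
(D_t+\sigma)\chi&=-D\sigma\,,\\
(D_t+\mu+\sigma)\partial_2k&=2\mu\theta\chi-2k(D\zeta+\chi\zeta)-\zeta Dk\,,\\
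(D_t+\mu-\sigma)\partial_2r&=k\,\partial_2\zeta+\zeta\,\partial_2k-\mu\chi-\zeta Dr\,.
\end{aligned}
\end{equation}
We measure the size of the stress by the solution $M$ of
\begin{equation}\label{M}
(D_t+\mu-2\sigma)M=\mu\,,\qquad M(0)=1\,.
\end{equation}
In an $\eps$-close flow $M\ge1$, and $M\approx\Tr c$ by \eqref{equiv} and \eqref{trace}.

The estimate of $\nabla w$ by the force costs a derivative $D$. On the other hand, stretching damps $D^N\phi$ at the rate $N\sigma$. To balance the two effects we sum over all $N$, in a Gevrey norm. Fix $p>1$, to be chosen in Section~\ref{s.stat}, and put $\nu=1-1/p$. For a small $\rho>0$ let $\omega_N=\rho^N/(N!)^\nu$, so that $\omega_{i+l}\le\omega_i\omega_l$. Constants $C$ may depend on $p$, but not on $\rho$.

Let $\psi_z$ be the flow of $e$ at a fixed time. We identify a function $\phi$ with the Taylor series in $z$ of $\phi(\psi_zx)$, whose coefficients are $\phi_N=D^N\phi/N!$. For any formal series in $z$ with coefficients $\phi_N(x,t)$, and for $W=1$ or $W=M$, define
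\[
\|\phi\|_{j,W}=\sum_{N\ge0}(1+N)^j\omega_N\sup\frac{|\phi_N|}{W}\,,\qquad
[\phi]=\sum_{N\ge1}\omega_N\sup|\phi_N|\,.
\]
The suprema are over $x$ and $0\le t\le T$. We omit the index $W=1$, and add the norms of the components of a tensor. By Lemma~\ref{l.loc} all series below converge uniformly for $T$ in compact intervals. The norms are therefore finite and continuous in $T$.

The definitions give the following rules. For products,
\begin{equation}\label{prod}
\|\phi\phi'\|_{j,W}\le\|\phi\|_{\max(j,0)}\|\phi'\|_{j,W}\,,
\end{equation}
and the weight $W$ may be put on either factor. For derivatives of functions and for integrals of series,
\begin{equation}\label{shift}
\rho\|D\phi\|_{-1-\nu}=[\phi]\,,\qquad
\rho\|D\phi\|_{-\nu,W}\le\|\phi\|_{1,W}\,,\qquad
\Bigl\|\int_0^z\phi\,dz\Bigr\|_1\le2\rho\|\phi\|_{-\nu}\,.
\end{equation}
Finally, let $|\partial^NG|\le C_1C_2^NN!$, and let $X(z)$ be a series without constant term such that $C_2\|X\|_0\le\frac12$. Taylor's formula and \eqref{prod} give
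\begin{equation}\label{compose}
\|G(x+X)-G(x)\|_0\le2C_1C_2\|X\|_0\,.
\end{equation}

\begin{lemma}\label{l.tr}
Let the flow be $\eps$-close, and let $[\sigma]$ be sufficiently small. Suppose that $(D_t+\kappa)\phi=S$, where $\kappa=\kappa_0+\kappa_1\sigma$ with constants $\kappa_0$ and $|\kappa_1|\le2$, and that $\phi$ is constant at $t=0$. Put $\tilde\kappa=\kappa$ if $W=1$ and $\tilde\kappa=\kappa+2\sigma-\mu$ if $W=M$. If $\tilde\kappa\ge0$ and $j\in\{0,-1-\nu\}$, then
\[
\|\phi\|_{j+1,W}\le C\bigl(\sup|\phi|/W+\|S\|_{j,W}\bigr)\,.
\]
If $\tilde\kappa\ge\min(\mu,\smin)$, the supremum can be replaced by $|\phi(0)|$.
\end{lemma}

\begin{proof}
Repeated use of \eqref{comm} gives
\begin{equation}\label{coef}
(D_t+\kappa+N\sigma)\phi_N=S_N-\sum_{i=1}^N\Bigl(\kappa_1+\frac{N-i}{i+1}\Bigr)\sigma_i\phi_{N-i}\,.
\end{equation}
By \eqref{M}, the quotient $\phi_N/W$ is damped at a rate of at least $\tilde\kappa+N\smin$. For $N\ge1$ it vanishes initially, so
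\[
N\smin\sup\frac{|\phi_N|}W\le\sup\frac{|S_N|}W+\sum_{i=1}^N(2+N-i)\sup|\sigma_i|\,\sup\frac{|\phi_{N-i}|}W\,.
\]
Multiply by $(1+N)^j\omega_N$, which is at most $(1+N-i)^j\omega_i\omega_{N-i}$, and sum over $N$. The last term contributes $C[\sigma]\|\phi\|_{j+1,W}$ and can be absorbed. The final claim follows from the equation for $N=0$.
\end{proof}

The two remaining lemmas are conditional on the bounds
\begin{equation}\label{boot}
\Theta:=\rho\|D\theta\|_{-\nu}=\sum_{N\ge1}N\omega_N\sup|\theta_N|\le\rho^{1/2}\,,\qquad s\|V\|_0\le\rho\,.
\end{equation}
For small $\rho$ these make the flow $\rho$-close on $[0,T]$. In particular $|\theta|\le1$ and $\ell_1\ge1$.

\begin{lemma}\label{l.stress}
If $\rho$ and $s$ are sufficiently small, then \eqref{boot} implies
\[
\Theta\le C\rho\,,\qquad \|\nabla\theta\|_{-\nu}\le C\,,\qquad |DM|\le CM\,,\qquad
\|c\|_{1,M}+\|g\|_{-\nu,M}\le C/\rho\,.
\]
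\end{lemma}

\begin{proof}
The series $\psi_zx-x=(z,\int_0^z\theta\,dz)$ has norm at most $C\rho$. By \eqref{hyp} and \eqref{compose}, $[\nabla v^0]\le C\rho$ and $\|\nabla^2v^0\|_0\le C$. Hence $[\nabla u]\le C\rho$ and $[\sigma]\le C(\rho+\Theta)$.

The derivative of the right hand side of \eqref{ric} with respect to the slope is $-2\sigma$. Its $N$th coefficient is thus $-2\sigma\theta_N+S_N$, where every term of $S_N$ contains either a differentiated factor $\nabla u$ or two differentiated factors $\theta$. So $[S]\le C([\nabla u]+\Theta^2)$. We apply \eqref{coef} for $N\ge1$, with total damping $(N+2)\sigma$ and $\kappa_1=0$ in the sum. The summation in the proof of Lemma~\ref{l.tr} then gives
\[
\Theta\le C\bigl([\nabla u]+\Theta^2+[\sigma]\Theta\bigr)\le C\rho\,.
\]
It follows that $[\sigma]\le C\rho$, and by \eqref{shift} both $D\sigma$ and $D\zeta$ are bounded by $C$ in the norm $\|\cdot\|_{-1-\nu}$.

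Lemma~\ref{l.tr} and the first line of \eqref{normal} give $\|\chi\|_{-\nu}\le C$. Since $\partial_1\theta=D\theta-\theta\chi$, this proves the bound on $\nabla\theta$. The bound on $DM$ follows from
\[
(D_t+\sigma+\mu/M)(DM/M)=2D\sigma\,.
\]

Next we apply Lemma~\ref{l.tr} with $j=0$ to the three equations \eqref{krm} in turn. For $k$ and $r$ we take $W=1$. For $m$ we take $W=M$, so that $\tilde\kappa=0$, and comparison with \eqref{M} gives $|m|\le CM$. Therefore
\[
\|k\|_1+\|r\|_1+\|m\|_{1,M}+\|c\|_{1,M}\le C\,.
\]
The second line of \eqref{normal} now gives $\|\partial_2k\|_{-\nu}\le C/\rho$.

The third line contains $\partial_2\zeta=\partial_2^2v_1^0+s\,\partial_2^2w_1$, which we take from the momentum balance. Inserting $\partial_1=D-\theta\partial_2$ and using $\nabla\!\cdot w=0$, one finds
\[
e\cdot\Delta w=(1+\theta^2)^2\partial_2^2w_1-\theta(1+\theta^2)D\partial_2w_1+e\cdot(D\partial_1w-\theta D\partial_2w)\,.
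\]
By \eqref{w} the left hand side equals $D\pi-\mu\,e\cdot g$. A Neumann series gives $\|(1+\theta^2)^{-1}\|_0\le2$, and $s\|DV\|_{-1-\nu}\le1$ by \eqref{shift} and \eqref{boot}. Hence
\[
\|\partial_2\zeta\|_{-1-\nu,M}\le C+Cs\|g\|_{-\nu,M}\,.
\]
Lemma~\ref{l.tr} with $W=M$, for which $\tilde\kappa=\sigma$, yields $\|\partial_2r\|_{-\nu,M}\le C/\rho+Cs\|g\|_{-\nu,M}$. By \eqref{prod} and \eqref{shift} all other terms of \eqref{g} have norm at most $C/\rho$. For small $s$ the term $Cs\|g\|_{-\nu,M}$ can be absorbed.
\end{proof}

The velocity is now controlled by a moment of the stress that can be of order arbitrarily close to one.

\begin{lemma}\label{l.vel}
If $\rho$ and $s$ are sufficiently small, then \eqref{boot} implies $\|V\|_0\le CM_p/\rho$, where $M_p=\sup_{t\le T}\av{M^p}^{1/p}$.
\end{lemma}

\begin{proof}
Let $d=d(x-y)$ be the distance on the cell. Since $|\nabla\theta|\le C$, the map $(z,\eta)\mapsto\psi_z(x+\eta n)$ is uniformly bi-Lipschitz for $|z|,|\eta|\le1$. Since $|DM|\le CM$, the weight $M$ is independent of $z$ there, up to bounded factors. H\"older's inequality in $\eta$ alone gives $\int_{d<h}M\,dy\le Ch^{1+\nu}M_p$. Summing over dyadic radii, we obtain for all $h>0$
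\begin{equation}\label{morrey}
\int_{d<h}\frac{M(y)}{d}\,dy\le Ch^\nu M_p\,.
\end{equation}

The solution of \eqref{w} is a convolution $V=K*g$. The periodic Green function differs from that of the plane by a function that is analytic near the origin. Thus $|\partial^NK|\le C^{N+1}N!\,d^{-1-N}$, uniformly in $\Gamma_t$. The change of variables $y\mapsto\psi_zy$ gives
\begin{equation}\label{rep}
V(\psi_zx)=\int K(\psi_zx-\psi_zy)\,G(y,z)\,dy\,,\qquad G=g(\psi_zy)\det\nabla\psi_z\,.
\end{equation}
By Piola's identity, $G=\nabla_y\cdot U$ with $U=c(\psi_zy)\operatorname{cof}\nabla\psi_z$.

We have $\nabla\psi_z=I+\int_0^z(\nabla e)(\psi_z)\nabla\psi_z\,dz$. Lemma~\ref{l.stress} and \eqref{shift} give $\|\nabla\psi_z-I\|_1\le C\rho\|\nabla\psi_z\|_0$, and hence $\|\nabla\psi_z-I\|_1\le C\rho$. This has two consequences. First, by \eqref{prod},
\[
\|G\|_{-\nu,M}+\|U\|_{1,M}\le C/\rho\,.
\]
Second, $\psi_zx-x$ is periodic, so the series $(\psi_zx-x-\psi_zy+y)/d$ has norm at most $C\rho$, with suprema over both $x$ and $y$. Write $K(\psi_zx-\psi_zy)=\sum_iK_i(x,y)z^i$. The composition rule \eqref{compose}, applied to $K$ and $\nabla K$ with $C_2=C/d$, shows that
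\[
\sum_i\omega_i\bar K_i\le C\,,\qquad \bar K_i=\sup\bigl(d\,|K_i|+d^2|\nabla_yK_i|\bigr)\,.
\]

The $z$-derivatives of the integrand in \eqref{rep} are $O(1/d)$, so $V_N=\sum_{i+l=N}\int K_iG_l\,dy$. Split each integral with a Lipschitz cutoff that equals $1$ for $d\le h$ and $0$ for $d\ge2h$. In the outer part use $G_l=\nabla\!\cdot U_l$ and integrate by parts. With \eqref{morrey} this gives
\[
\Bigl|\int K_iG_l\,dy\Bigr|\le C\bar K_iM_p\Bigl(h^\nu\sup\frac{|G_l|}M+\frac1h\sup\frac{|U_l|}M\Bigr)\,.
\]
Choose $h=1/(1+l)$, multiply by $\omega_{i+l}\le\omega_i\omega_l$ and sum. The result is $\|V\|_0\le CM_p(\|G\|_{-\nu,M}+\|U\|_{1,M})$.
\end{proof}

\section{Statistics of polymer elongation with feedback}\label{s.stat}

Let $R=(\Tr c)^{1/2}$ be the polymer length. The passive theory \cite{bfl00,bcm} predicts a density proportional to $R^{-\alpha-1}$, where $\alpha$ is the positive root of
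\begin{equation}\label{alpha}
L(\alpha)=\frac{\alpha}{2De}\,.
\end{equation}
The linear dependence on $1/De$ examined in \cite{eks} is the expansion of \eqref{alpha} near the transition. Elastic and viscous stresses are equal at a length $R_{\rm back}\sim s^{-1/2}$, and this is where \cite{bfl00,bfl01} place the cutoff. The argument is that a stress of this size reduces the local velocity gradient. Our first result shows that it does not do so here.

\begin{theorem}\label{t.flow}
Assume \eqref{hyp} and $1/De>L^+(2)$. There are $s_0>0$, $p>1$ and $C$ such that for $0\le s\le s_0$ the solution of \eqref{stokes} and \eqref{olb} is almost surely smooth for all times. For all $x$ and $t$ it satisfies
\[
|\nabla u-\nabla u^0|\le Cs\,,\qquad |\nabla\!\cdot c|\le C\Tr c\,,\qquad \av{(\Tr c)^p}\le C\,.
\]
\end{theorem}

\begin{proof}
Since $L^+$ is continuous, we can fix $p>1$ with $L^+(2p)<p\mu$. Suppose that \eqref{boot} holds on $[0,T]$. The flow is then $\rho$-close, and Lemmas~\ref{l.comp} and \ref{l.exp} give
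\[
\av{J(t-b,t)^{2p}}\le Ce^{(L^+(2p)+C\rho)b}\,.
\]
Fix $\rho$ so small that this rate is less than $p\mu$, that Lemmas~\ref{l.stress} and \ref{l.vel} apply, and that Lemma~\ref{l.stress} gives $\Theta\le\rho^{1/2}/2$. Minkowski's inequality in \eqref{trace} bounds $M_p$ by a constant independent of $T$ and $s$. By Lemma~\ref{l.vel}, $s\|V\|_0\le Cs/\rho$, which is at most $\rho/2$ if $s_0$ is small.

Both bounds in \eqref{boot} are thus improved by a factor of two. Their left hand sides vanish at $T=0$ and are continuous in $T$, so \eqref{boot} holds on the whole interval of existence. This interval is infinite by Lemma~\ref{l.loc}. With $\rho$ now fixed, the three estimates are the bounds on $V$, $g$ and $M_p$.
\end{proof}

The polymers do modify the flow: at early times $w=-\mu t\,v^0+o(t)$. The modification nevertheless remains of order $s$ everywhere, including the places where $R\gg R_{\rm back}$. This determines the distribution of lengths in the coupled system,
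\[
\mathcal P_t(R)=\E\av{\mathbf 1_{\{\Tr c(t)>R^2\}}}\,.
\]
For a periodic force $\mathcal P_t$ is simply an area fraction.

\begin{theorem}\label{t.tail}
Assume \eqref{hyp} and
\begin{equation}\label{window}
L^+(2)<1/De<2\lambda\,.
\end{equation}
Then \eqref{alpha} has a unique positive root $\alpha$, and $\alpha>2$. There are $s_0>0$ and $C_1$, and for every $h>0$ a length $R_h$ independent of $s$, such that
\begin{equation}\label{main}
R^{-\alpha-C_1s-h}\le\mathcal P_t(R)\le R^{-\alpha+C_1s+h}
\end{equation}
for all $0\le s\le s_0$, all $R\ge R_h$ and all $t\ge C_1\ln R$.
\end{theorem}

\begin{proof}
The function $\Psi(q)=L(q)-q\mu/2$ is convex, with $\Psi(0)=0$ and $\Psi(2)<0$. It is positive for large $q$ because $\mu<2\lambda$. It therefore has a unique positive root, and $\alpha>2$. Put $y_0=-\Psi(2)/(\alpha-2)>0$. By convexity $\Psi(q)\le-y_0(\alpha-q)$ on $[2,\alpha]$, and $\Psi'\ge y_0$ beyond $\alpha$. By Theorem~\ref{t.flow} the coupled flow is $Cs$-close for all times. We may assume that $h$ and $s_0$ are small.

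For the upper bound take $q=\alpha-C_1s-h/2\ge2$. If $C_1$ is large, Lemmas~\ref{l.comp} and \ref{l.exp} give
\[
\E\av{J(t-b,t)^q}\,e^{-q\mu b/2}\le Ce^{(\Psi(q)+Cs)b}\le Ce^{-y_0hb/2}\,.
\]
Minkowski's inequality in \eqref{trace} bounds $\E\av{(\Tr c)^{q/2}}$ by a constant that depends only on $h$. Markov's inequality gives the claim for large $R$.

For the lower bound we use the change of measure from the G\"artner--Ellis theorem \cite{dz}. Let $\mathbb P$ be the joint probability over forces and positions. Choose $q\in(\alpha,\alpha+h)$ at which $\Psi$ is differentiable, and put $y=\Psi'(q)\in[y_0,2]$. Let $Y_b=\ln J^0(t-b,t)-\mu b/2$, and weight $\mathbb P$ by $e^{qY_b}$, normalized. By Lemma~\ref{l.exp} and Markov's inequality, the weighted probabilities of the events $\pm(Y_b-yb)>hb$ are at most
\[
C\exp\bigl(b\,\{\Psi(q\pm q')-\Psi(q)\mp q'y-q'h\}\bigr)\,.
\]
For small $q'>0$ the exponent is negative. Hence $|Y_b-yb|\le hb$ has weighted probability at least $1/2$ once $b\ge b_0(h)$, uniformly in $t\ge b$. Removing the weight and using $\Psi(q)>0$, we get
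\[
\mathbb P\bigl(Y_b\ge(y-h)b\bigr)\ge C^{-1}e^{-q(y+h)b}\,.
\]
Lemma~\ref{l.comp} transfers this bound to the coupled flow. With $y'=y-C(s+h)\ge y_0/2$,
\[
\mathbb P\bigl(J(t-b,t)\,e^{-\mu b/2}>e^{y'b}\bigr)\ge C^{-1}e^{-(q(y+h)+Cs)b}\,.
\]
For $1\le b\le t$, the part of the integral in \eqref{trace} over $[b-1,b]$ shows that $\Tr c\ge C^{-1}J(t-b,t)^2e^{-\mu b}$. Choose $b=\ln(CR)/y'$. For large $R$ this lies between $b_0(h)$ and $C_1\ln R$, after enlarging $C_1$. Since $(q(y+h)+Cs)/y'\le\alpha+C(s+h)$, we obtain $\mathcal P_t(R)\ge C^{-1}R^{-\alpha-C(s+h)}$. Replacing $h$ by a small multiple of itself and enlarging $C_1$ and $R_h$ gives \eqref{main}.
\end{proof}

The estimate \eqref{main} holds on both sides of $R_{\rm back}$ and has no upper limit in $R$ as $t\to\infty$. In particular, for fixed $s>0$ the moments $\E\av{R^q}$ remain bounded for $q<\alpha-C_1s$ and diverge as $t\to\infty$ for $q>\alpha+C_1s$. This contradicts the prediction \cite{bfl01} that the feedback makes all moments finite.

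The range \eqref{window} is not empty. By Lemma~\ref{l.exp} it contains the interval $1+\lambda<1/De<2\lambda$ whenever $\lambda>1$, that is, whenever some trajectory is stretched faster than by the mean strain alone. For an example take $f=-\Delta v^0$ and $v^0=(\partial_2\Phi,-\partial_1\Phi)$, with
\[
\Phi=-a(t)\sum_{\mathbf k\in\Gamma_t^*}k_1k_2\,e^{-|\mathbf k|^2}\cos(\mathbf k\cdot x)\,,
\]
where $\Gamma_t^*$ is the reciprocal lattice. Let $a(t)$ equal a small constant $a_*>0$, or let it be drawn independently and uniformly from $[-a_*,a_*]$ in each period. Then \eqref{hyp} holds. The origin is a stagnation point, and the stretching rate there is
\[
\sigma=1+a(t)\sum_{\mathbf k}k_1^2k_2^2\,e^{-|\mathbf k|^2}+O(a_*^2)\,.
\]
The sum is bounded below by a positive constant. Runs of any length with $a\ge a_*/2$ have positive probability, so $\lambda>1$.

For a periodic force $L^+=L$, and \eqref{window} just says that $2<\alpha<\infty$. The value $2$ cannot be lowered in Theorem~\ref{t.flow}. Indeed, let $1/De<L(2)$, and suppose that the flow stays $\eps$-close. Then \eqref{trace} and Lemmas~\ref{l.comp} and \ref{l.exp} give
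\[
\av{\Tr c}\ge C^{-1}e^{(L(2)-1/De-C\eps)t}\,,
\]
which diverges for small $\eps$. No solution with bounded mean stress can then remain near the Newtonian flow. This is the point at which the passive mean stress diverges \cite{chertkov,bfl01}.

\section{Conclusions}

For chaotic creeping flows with a mean strain, the algebraic distribution of polymer lengths is a property of the coupled Oldroyd-B equations and not only of their passive limit. At small concentration it extends to arbitrarily large lengths, with an exponent within $O(s)$ of the passive one. The feedback is governed by a moment of the stress of order slightly above one, and not by its local value. The reason is that large stresses lie in filaments along which they vary slowly, so that they exert little net force.

The proof uses two dimensions, negligible inertia and a uniformly expanding direction, and it gives no numerical value for $s_0$. It concerns the coiled state, and so does not conflict with the saturation observed above the transition in \cite{eks}. Whether the tail also survives in three-dimensional shear turbulence, where the filaments fold, remains open.

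\end{document}
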